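\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\sU}{\mathsf U}
\newcommand{\sD}{\mathsf D}
\newcommand{\sO}{\mathsf 0}
\newcommand{\sP}{\mathsf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\bE}{\overline{\mathcal E}}
\newcommand{\bV}{\overline V}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bk}{\mathbf k}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title[Two time scales for the Motzkin and Fredkin chains]
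{On the two time scales of the Motzkin and Fredkin spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Motzkin and Fredkin quantum spin chains on $N$ sites, whose
ground states are uniform superpositions of non--negative lattice paths.
Simulations have led to the prediction that these chains have {\em multiple
dynamics}: the spectral gap should close like $N^{-z}$ with $z\approx3.2$,
and the gap at zero magnetization like $N^{-z_0}$ with $z_0\approx2.7$. We
prove that the two scales are distinct. For both chains, up to constants, the
gap lies between $N^{-3.23}$ and $N^{-3}$, while the gap at zero
magnetization lies between $N^{-2.73}$ and $N^{-5/2}$. The first three of
these four bounds are new. The bound $N^{-3}$ comes from the entropic
bottleneck which Caputo, Martinelli and Toninelli found for a polymer
repelled by a line. The lower bounds come from Hardy inequalities for the
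associated birth and death chain, combined with a self--similar flow on Dyck
paths. The exact values of the exponents remain open.
\end{abstract}

\maketitle

\section{Introduction}

A word of length $N$ in the letters $\sU,\sD,\sO$ can be drawn as a lattice
path started at height zero, with up, down and flat steps. The word is {\em
balanced} if the path never goes below zero and ends at zero. We write
$\sP=\sU\sD$ and call this factor a {\em peak}.

In the {\em Motzkin chain} \cite{BCMNS} all three letters are allowed, and a
word can be modified at any position by one of the moves
\begin{equation}\label{movesM}
\sO\sU\leftrightarrow\sU\sO,\qquad \sO\sD\leftrightarrow\sD\sO,\qquad
\sO\sO\leftrightarrow\sP .
\end{equation}
In the {\em Fredkin chain} \cite{DSBTK,SK} there are no flat steps, $N$ is
even, and a move lets a peak jump over an adjacent letter:
\begin{equation}\label{movesF}
\sP\sU\leftrightarrow\sU\sP,\qquad \sP\sD\leftrightarrow\sD\sP .
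\end{equation}
In both cases the words form an orthonormal basis of the Hilbert space, and
the Hamiltonian $H$ is the real symmetric matrix defined by
$\av{f,Hf}=\frac12\cE(f)+\cB(f)$, where
\begin{equation}\label{forms}
\cE(f)=\sum_{\text{moves }w\leftrightarrow w'}\big(f(w)-f(w')\big)^2,\qquad
\cB(f)=\sum_w\big(1_{\{w_1=\sD\}}+1_{\{w_N=\sU\}}\big)f(w)^2 .
\end{equation}
Two moves joining the same pair of words are counted separately. Thus $H$ is
a sum of local projectors. Also, $-H$ generates a reversible dynamics of the
path, with killing when it starts downwards or ends upwards. The ground state
has energy zero and is the indicator of the balanced words. We denote by
$\gap$ the next eigenvalue. The magnetization, that is the number of $\sU$'s
minus the number of $\sD$'s, is conserved, and $\gap_0$ is the gap of the
restriction of $H$ to words of zero magnetization.

These chains have become standard examples of frustration free systems with a
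unique and highly entangled ground state. The ground state is well
understood, and much less is known about the excitations. Let us review the
earlier work.

On the rigorous side, inverse polynomial lower bounds on the gap were proved
by Bravyi, Caha, Movassagh, Nagaj and Shor \cite{BCMNS} and by Movassagh and
Shor \cite{MS} for the Motzkin chain, and by Movassagh \cite{Mov} for the
Fredkin chain. To our knowledge the best exponent is that of Caraceni and
Stauffer \cite{CS1}. Their result concerns the Fredkin moves on balanced
words only, and in our normalization it gives a lower bound of order
$N^{-7/2}$. In the other direction, the bound $O(N^{-2})$ of \cite{MS,Mov}
was improved to $O(N^{-5/2})$ by McCarthy, Singh, Gopalakrishnan and Vasseur
\cite{MSGV}. For the deformations in which paths are weighted by their area,
which behave quite differently, see \cite{WL} and the references therein.

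On the numerical side, Chen, Fradkin and Witczak-Krempa \cite{CFW1,CFW2}
found $\gap\approx N^{-z}$ with $z\approx3.2$ for both chains, and a
different exponent $z_0\approx2.7$ at zero magnetization. They concluded that
the models have {\em multiple dynamics}. Adhikari and Beach \cite{AB}
obtained $z\approx3.16$ for the Fredkin chain and attributed the slowness to
the constrained random walk of a mismatch. Values close to $8/3$ are reported
for the Fredkin dynamics in \cite{SWVF,FLLC}. The rigorous bounds quoted
above cannot tell $z$ from $z_0$. The problem we address is whether they
really differ.

\subsection{Overview of the results}
We show that they do, for both chains. Table \ref{tbl} lists the bounds. In
particular $\gap/\gap_0$ vanishes like a power of $N$. We do not determine
the exponents, nor do we prove that they exist as limits.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
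 & simulations & lower bound & upper bound\\
\hline
\rule{0pt}{13pt}$\gap$ & $N^{-3.2}$ & $N^{-3.23}$ & $N^{-3}$\\
\rule{0pt}{13pt}$\gap_0$ & $N^{-2.7}$ & $N^{-2.73}$ & $N^{-5/2}$\\
\hline
\end{tabular}
\medskip
\caption{The bounds proved here for both chains, up to constant factors. The
exponent $5/2$ is that of \cite{MSGV}.}\label{tbl}
\end{table}

The starting point is an idea of Caputo, Martinelli and Toninelli
\cite[Section 6]{CMT}, developed further in \cite{CLMST}. A polymer of length
$L$ repelled by a line can change side only by carrying a crossing point $x$
through the system, against the entropic weight $x^{-3/2}(L-x)^{-3/2}$. This
adds a factor $L^{1/2}$ to the relaxation time. In \cite{CMT} the effect is
detected with a test function which compares the areas on the two sides, and
it is explained heuristically through Hardy's inequality for the birth and
death chain describing $x$.Here an unmatched letter plays the role of the crossing point. We use both
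halves of the idea, and each needs a new ingredient. The area relaxes too
quickly to be a good test function, and we replace it by a slower quantity.
The rates of the birth and death chain are not of order one: to move the
unmatched letter, a peak must be extracted from one balanced word and
absorbed by another. We prove that the resistance to this transfer is
$O(N^{0.73})$, well below the length of the word. The flow which achieves
this is the tree growth procedure of Luczak and Winkler \cite{LW}, to which
we add a circulation at every branch point. Growth procedures of this kind,
without circulation, are used in \cite{BCMNS,MS,CS1} to build canonical
paths.

Section \ref{setup} introduces the tools and Section \ref{results} states the
theorems. The upper bounds are proved in Section \ref{upper}. The lower
bounds are proved in Sections \ref{bal} and \ref{unbal} for the Fredkin
chain, and in Section \ref{motz} for the Motzkin chain.

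\section{Setup and preliminaries}\label{setup}

Below, $c$ and $C$ are positive universal constants which may change from
line to line, and $a\asymp b$ means $cb\le a\le Cb$. For a function on a
finite set, $\av f$ is its uniform average and $V(f)=\sum(f-\av f)^2$.
Throughout the paper
$$\rho=0.73 .$$

\subsection{Sectors and their equilibrium weights}
Match the $\sU$'s and $\sD$'s of a word as opening and closing parentheses. A
matched pair at positions $i<j$ is an {\em arch} of length $j-i$. The
unmatched letters spell $\sD^p\sU^q$ for some $p,q\ge0$. We write $r=p+q$,
and we call the set $\Omega^{p,q}_N$ of words with given $(p,q)$ a {\em
sector}. Its magnetization is $q-p$. Each of its words has a unique
decomposition
\begin{equation}\label{slots}
w=A_0\,\sigma_1A_1\cdots\sigma_rA_r,\qquad
\sigma_1\cdots\sigma_r=\sD^p\sU^q,
\end{equation}
where the {\em slots} $A_i$ are balanced, possibly empty, words.

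The moves preserve $(p,q)$, so $H$ is block diagonal. For a non--empty sector
with $r\ge1$ let $\lambda^{p,q}$ be the lowest eigenvalue of the block. For
the balanced sector let $\lambda^{0,0}=\min\cE(f)/(2V(f))$ be the second
lowest. Then
\begin{equation}\label{gaps}
\gap=\min_{p,q}\lambda^{p,q},\qquad \gap_0=\min_p\lambda^{p,p}.
\end{equation}

Let $\cD_n$ be the set of Dyck words, that is balanced words without flat
steps, having $2n$ letters. We call $n$ the {\em size}. The Catalan numbers
$Z_n=|\cD_n|$ satisfy
\begin{equation}\label{cat}
\frac{Z_{n+1}}{Z_n}=\frac{2(2n+1)}{n+2}\in[1,4],\qquad
Z_n\sim\frac{4^n}{\sqrt\pi\,n^{3/2}} .
\end{equation}
For $n\ge1$, every $w\in\cD_n$ is uniquely of the form $\sU A\sD B$ with
$A\in\cD_k$, $B\in\cD_l$ and $k+l=n-1$. We call $k$ the {\em split} of $w$.
Under the uniform measure it has law $\nu_n(k)=Z_kZ_l/Z_n$.

\subsection{Two Hardy inequalities}
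The weight $Z_kZ_{m-k}$ is, up to constants, that of the birth and death
chain in \cite[Section 6.1]{CMT}. It has a well at each end. The first
inequality below describes one well, and the second includes the barrier
between them.

\begin{Lemma}\label{hardy}
Let $g:\{0,\dots,m\}\to\bbR$. For $k<m$ put $k_*=\min\{k,m-1-k\}+1$ and
$d_k=Z_kZ_{m-1-k}\,k_*^2\,(g(k+1)-g(k))^2$. Then, for every integer
$m'\le m/2$,
\begin{gather}
\sum_{k\le m'}Z_kZ_{m-k}\,(g(k)-g(0))^2\le C\sum_{k<m'}d_k,\label{Ha}\\
\sum_{k\le m}Z_kZ_{m-k}\,(g(k)-g(0))^2\le C\sqrt m\,\sum_{k<m}d_k .\label{Hb}
\end{gather}
\end{Lemma}

\begin{proof}
By \eqref{cat}, $d_j\asymp Z_mj_*^{1/2}(g(j+1)-g(j))^2$. For $k\le m/2$ we
have $Z_kZ_{m-k}\asymp Z_m(k+1)^{-3/2}$, and by Cauchy--Schwarz
$$(g(k)-g(0))^2\le4k^{1/4}\sum_{j<k}(j+1)^{3/4}(g(j+1)-g(j))^2 .$$
Since $\sum_{k>j}k^{-5/4}\le C(j+1)^{-1/4}$, this gives \eqref{Ha}. For
\eqref{Hb} use Cauchy--Schwarz with the weights $j_*^{1/2}$, together with
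$\sum_jj_*^{-1/2}\le C\sqrt m$ and $\sum_kZ_kZ_{m-k}=Z_{m+1}\le4Z_m$.
\end{proof}

\subsection{The resistance of a Dyck word}
In the rest of this section the moves are those of the Fredkin chain, and $N$
may be odd. For a word $w$ of length $N-2$ let $w^i$ be obtained by inserting
$\sP$ after the $i$-th letter, $0\le i\le N-2$. The insertion does not change
$(p,q)$, and the moves are exactly the pairs $w^{i-1}\leftrightarrow w^i$.
Hence, for $f$ on $\Omega_N^{p,q}$,
\begin{equation}\label{edge}
\cE(f)=\sum_{w\in\Omega^{p,q}_{N-2}}e_f(w),\qquad
e_f(w)=\sum_{i=1}^{N-2}\big(f(w^i)-f(w^{i-1})\big)^2 .
\end{equation}
For $f:\cD_{n+1}\to\bbR$ and $w$ uniform in $\cD_n$ we set
$$\av f_-=\bbE f(\sP w),\quad \av f_+=\bbE f(w\sP),\quad
\bE(f)=\bbE\, e_f(w)=\frac{\cE(f)}{Z_n},\quad \bV(f)=\frac{V(f)}{Z_n}.$$
The {\em resistance} $R_n$ is the smallest number $R\ge1$ such that
\begin{equation}\label{Rdef}
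\big(\av f_\pm-\av f\big)^2\le R\,\bE(f)\qquad
\text{for all }k\le n,\ f:\cD_{k+1}\to\bbR .
\end{equation}
It is non--decreasing in $n$, and it controls the transfer of a peak between
slots.

\begin{Lemma}\label{transfer}
Let $w=\xi_0A_1\xi_1\cdots A_j\xi_j$, where the $\xi_i$ are fixed words and
the $A_i$ are independent and uniform in $\cD_{k_i}$. Let $g_i$ be the mean
of $f$ over the words of this form with $k_i$ replaced by $k_i+1$. Then for
all $i,i'$
$$(g_i-g_{i'})^2\le\Big(4\sum_{h=1}^jR_{k_h}+\sum_{h=1}^{j-1}|\xi_h|\Big)\,
\bbE\, e_f(w),$$
where $|\xi|$ is the length of $\xi$.
\end{Lemma}

\begin{proof}
Define $f_h$ on $\cD_{k_h+1}$ by placing the argument in the $h$-th slot and
averaging $f$ over the other slots. Then $g_h=\av{f_h}$ differs from each of
$\av{f_h}_\pm$ by at most $(R_{k_h}\bE(f_h))^{1/2}$. Moreover
$\av{f_{h+1}}_--\av{f_h}_+$ is the sum of $\bbE[f(w^x)-f(w^{x-1})]$ over the
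positions $x$ of the letters of $\xi_h$. Add these differences and apply
Cauchy--Schwarz. By Jensen's inequality, the quantities $\bE(f_h)$ and the
squares of these expectations add up to at most $\bbE\, e_f(w)$.
\end{proof}

\subsection{A first bound on the resistance}\label{first}
For $f:\cD_{n+1}\to\bbR$ and $u,v\in\bbR$ put
$$J_{u,v}(f)=u\big(\av f-\av f_-\big)+v\big(\av f_+-\av f\big).$$
One may think of a current $u$ of peaks entering from the left and a current
$v$ leaving on the right, the difference being absorbed. For $n=0$ we have
$J_{u,v}=0$. For $n\ge1$ and $k+l=n-1$ let
\begin{equation}\label{ak}
a_k=\frac{(k+1)(2k+1)(k+3l+3)}{n(n+1)(2n+1)} .
\end{equation}
These are the growth probabilities of \cite{LW}, in the explicit form of
\cite{CS2}. We need two identities:
\begin{equation}\label{growth}
a_k+a_l=1,\qquad \nu_{n+1}(j)=\nu_n(j-1)a_{j-1}+\nu_n(j)(1-a_j),
\end{equation}
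where terms with an index out of range are zero. The first follows by
expanding. For the second put $j'=n-j$. By \eqref{cat},
$$\frac{\nu_n(j-1)a_{j-1}}{\nu_{n+1}(j)}
=\frac{j(j+1)(j+3j'+2)}{n(n+1)(n+2)} .$$
The other term is obtained by exchanging $j$ and $j'$, and the two fractions
add up to one.

Let $g(j)$, $0\le j\le n$, be the mean of $f$ over the words of split $j$.
With $A\in\cD_k$ and $B\in\cD_l$ uniform and independent, define
\begin{align*}
f_k'&=\bbE f(\sU\,\cdot\,\sD B)\ \text{ on }\cD_{k+1},&
\alpha_k&=\bbE\big[f(\sU\sP A\sD B)-f(\sP\sU A\sD B)\big],\\
f_k''&=\bbE f(\sU A\sD\,\cdot\,)\ \text{ on }\cD_{l+1},&
\beta_k&=\bbE\big[f(\sU A\sD\sP B)-f(\sU A\sP\sD B)\big].
\end{align*}

\begin{Lemma}\label{rec}
Let $\kappa\in\bbR$ and $t_k=u-(u-v)a_k-\kappa/\nu_n(k)$. Then
\begin{align}
J_{u,v}(f)&=\sum_k\nu_n(k)\big[u\alpha_k+t_k\beta_k+J_{u,t_k}(f_k')
+J_{t_k,v}(f_k'')\big]-\kappa\,(g(n)-g(0)),\label{recJ}\\
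\bE(f)&\ge\sum_k\nu_n(k)\big[\alpha_k^2+\beta_k^2+\bE(f_k')+\bE(f_k'')\big],
\label{recE}\\
\bV(f)&\ge\sum_k\nu_n(k)\big[\bV(f_k')+\bV(f_k'')\big]
+\tfrac12(g(n)-g(0))^2 .\label{recV}
\end{align}
\end{Lemma}

\begin{proof}
We have $\av{f_k'}=g(k+1)$, $\av{f_k''}=g(k)$ and
$\beta_k=\av{f_k''}_--\av{f_k'}_+$. After cancellations, the sum in
\eqref{recJ} equals
$$v\av f_+-u\av f_-+\sum_k\nu_n(k)\big[(u-t_k)g(k+1)+(t_k-v)g(k)\big].$$
By \eqref{growth} the last sum is $(u-v)\av f+\kappa(g(n)-g(0))$, which
proves \eqref{recJ}.

For \eqref{recE}, divide the letters of $\sU A\sD B$ into the four evident
groups and apply Jensen's inequality.

For \eqref{recV}, decompose $V(f)$ according to the split. The splits $0$ and
$n$ have $Z_n$ words each, so the part due to $g$ is at least
$\frac12Z_n(g(n)-g(0))^2$. Given the split, the two subwords are independent.
The conditional variance is therefore at least the sum of the variances of
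the projections of $f$ on each of them.
\end{proof}

Take $\kappa=0$. Then $t_k$ lies between $u$ and $v$. For $u,v\in[-1,1]$,
\eqref{recJ} and \eqref{recE} give $2J_{u,v}(f)\le\bE(f)+2n$ by induction on
$n$. Optimizing over multiples of $f$ we get $J_{u,v}(f)^2\le2n\,\bE(f)$, and
hence
\begin{equation}\label{crude}
R_n\le2n+1 .
\end{equation}
The parameter $\kappa$ is the circulation mentioned in the introduction. It
will be used in Section \ref{bal}.

\section{Main results}\label{results}

All statements in this section hold for both chains and for all large $N$,
with $N$ even in the Fredkin case.

\subsection{Upper bounds}
\begin{Theorem}\label{thU}
We have $\lambda^{0,1}\le CN^{-3}$ for the Motzkin chain and
$\lambda^{0,2}\le CN^{-3}$ for the Fredkin chain. For both,
$\lambda^{0,0}\le CN^{-5/2}$.
\end{Theorem}

The exponent in the last bound is due to \cite{MSGV}. We include the bound
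because it follows from the same estimates.

\subsection{Lower bounds}
\begin{Theorem}\label{thL}
If $p=q=0$, or if $p,q\ge1$, then
$$\lambda^{p,q}\ge c\,N^{-2-\rho}.$$
In all the other sectors
$$\lambda^{p,q}\ge c\,N^{-2-\rho}\min\Big\{1,\frac{p+q}{\sqrt N}\Big\}.$$
\end{Theorem}

For the Fredkin chain, the case $p=q=0$ says that the dynamics on Dyck paths
has relaxation time $O(N^{2.73})$, in place of the $O(N^{7/2})$ of
\cite{CS1}.

\subsection{Multiple dynamics}
The two theorems and \eqref{gaps} give the result announced in the
introduction.

\begin{Corollary}
We have
$$cN^{-3.23}\le\gap\le CN^{-3},\qquad cN^{-2.73}\le\gap_0\le CN^{-5/2}.$$
In particular $\gap\le CN^{-0.27}\gap_0$, and the first excited states are
supported on sectors where exactly one of $p,q$ vanishes.
\end{Corollary}

\section{Proof of Theorem \ref{thU}}\label{upper}

\subsection{The heuristic picture}
Consider the Motzkin words $A_0\sU A_1$. The length $x$ of $A_0$ has weight
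of order $(x+1)^{-3/2}(N-x)^{-3/2}$. So one slot takes almost all the letters,
and the two are comparable with probability of order $N^{-1/2}$. The path is
killed only when $A_1$ is empty. Following \cite{CMT}, we look for a function
which is close to $1$ in the well where $A_1$ is long, is close to $0$ in the
other well, and varies slowly in between.

The area under the path is the sum of the lengths of the arches, and it
changes with every move. The sum of the {\em squared} lengths is sensitive
only to the macroscopic arches, of which there are about $\sqrt N$. It varies
on the time scale $N^{5/2}$, and the barrier supplies the remaining
$N^{1/2}$.

\subsection{The test function}
For a balanced word $A$ with $|A|$ letters let
$$X(A)=|A|+\sum_{\text{arches }(i,j)\text{ of }A}(j-i)^2 .$$

\begin{Lemma}\label{moments}
Let $A$ be uniform among the balanced words of length $L\ge1$ of either
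chain. Then $\bbE X\le CL^{5/2}$ and $\bbE X^{-2}\le CL^{-5}$. For large $L$,
$\var X\ge cL^5$.
\end{Lemma}

We first deduce the theorem. A move inside $A$ either displaces one endpoint
of one arch by at most $2$, leaving all other arch lengths unchanged, or
creates or erases an arch of length $1$. Each arch is affected by at most
four moves of the first kind, and there are at most $|A|$ moves of the second
kind. Writing $\Delta$ for the increment under a move, we get
\begin{equation}\label{gradX}
\sum_{\text{moves at }A}(\Delta X)^2\le CX(A).
\end{equation}
By Lemma \ref{moments}, the test function $X$ gives
$\lambda^{0,0}\le CN^{-5/2}$.

Now let $r=1$ for the Motzkin chain and $r=2$ for the Fredkin chain. On
$\Omega^{0,r}_N$, with the uniform measure, put
$$X_i=X(A_i),\qquad Y=\sum_{i<r}X_i,\qquad S=X_r+Y,\qquad f=\frac{X_r}{S}.$$
No word of this sector begins with $\sD$, and $f=0$ on those ending with
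$\sU$. Hence $\cB(f)=0$. The slots are exchangeable, so $\bbE f=1/(r+1)$ and
$\bbE f^2\ge1/9$.

At most $2r$ moves involve an unmatched letter, and they change each $X_i$ by
at most $3$. By \eqref{gradX}, $\sum(\Delta X_i)^2\le C(X_i+1)$. Since
$S\ge N-2$, every move has $|\Delta S|\le S/2$ for large $N$. From
$$\Delta f=\frac{Y\Delta X_r-X_r\Delta Y}{S(S+\Delta S)}$$
we obtain
$$\sum_{\text{moves at }w}(\Delta f)^2
\le C\,\frac{Y^2(X_r+1)+X_r^2(Y+1)}{S^4}
\le C\,\frac{1+\min\{X_r,Y\}}{S^2}.$$
Let $I$ be the index of the first longest slot. Then $|A_I|\ge(N-2)/3$, and
the other slots have length at most $N/2$. The last fraction is at most
$(1+\sum_{i\ne I}X_i)X_I^{-2}$. Given their lengths the slots are independent
and uniform, so by Lemma \ref{moments} its mean is at most
\begin{equation}\label{meanfrac}
CN^{-5}\sum_{j\le N/2}(j+1)^{5/2}\,\bbP(|A_0|=j).
\end{equation}
The number $W_L$ of balanced words of length $L$ satisfies
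$W_L\asymp b^L(L+1)^{-3/2}$, with $b=3$ in the Motzkin case, and with $b=2$
and $L$ even in the Fredkin case. The same estimate then holds for the
twofold and threefold convolutions of $W$. Therefore
$\bbP(|A_0|=j)\le C(j+1)^{-3/2}$ for $j\le N/2$, and \eqref{meanfrac} is at
most $CN^{-3}$. This proves $\lambda^{0,r}\le CN^{-3}$. \qed

\subsubsection{Proof of Lemma \ref{moments}}
Cutting out an arch of length $j$ with its interior leaves a balanced word of
length $L-j-1$ with a marked position. The expected number of arches of
length $j$ is thus
$$\frac{(L-j)W_{L-j-1}W_{j-1}}{W_L}\le CL^{3/2}j^{-3/2}(L-j)^{-1/2},$$
and the bound on $\bbE X$ follows.

Let $h_x$ be the height after $x$ letters. For $x\le y$ the number of arches
$(i,j)$ with $i\le x\le y<j$ is the minimum of $h$ on $[x,y]$. Hence
\begin{equation}\label{Xmin}
X=L+\sum_{x,y=0}^L\ \min\{h_z:\ z\text{ between }x\text{ and }y\}.
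\end{equation}
By the cycle lemma, $A\sD$ can be realized as a cyclic shift of a uniform
word $\xi$ of length $L+1$ and total height $-1$. By the local limit theorem,
the law of the first $\lfloor L/2\rfloor$ letters of $\xi$ has bounded
density with respect to independent uniform letters.

Fix an integer $1\le m\le L$ and take $\lfloor L/(4m)\rfloor$ disjoint blocks
of $2m$ consecutive letters among these. Call a block {\em high} if its
partial sums at the times $m,\dots,2m$ are all at least $\sqrt m$. For
independent letters this has probability at least $c$, uniformly in $m$, by
Donsker's theorem. If two blocks are high, one of them is not broken by the
cyclic shift. It starts at a non--negative height, and \eqref{Xmin} gives
$X\ge m^{5/2}$. Thus $\bbP(X<m^{5/2})\le Ce^{-cL/m}$. Since $X\ge1$, summing
over dyadic $m$ gives $\bbE X^{-2}\le CL^{-5}$.

Finally, a centered lattice walk of finite variance, conditioned on its first
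return to zero, converges after diffusive scaling to a Brownian excursion
\cite{Kaigh}. Apply this to $\sU A\sD$. By \eqref{Xmin}, $L^{-5/2}X$
converges in law to a positive multiple of $\iint\min_{[x,y]}\mathbf e$,
where $\mathbf e$ is the excursion. The limit is not constant, because the
support of $\mathbf e$ consists of all non--negative continuous functions
vanishing at $0$ and $1$. This gives the bound on the variance. \qed

\section{Proof of Theorem \ref{thL}: the balanced Fredkin sector}\label{bal}

The bound on $\lambda^{0,0}$ for the Fredkin chain is the combination of the
next two statements.

\begin{Proposition}\label{poinc}
For every $n$ and $f:\cD_n\to\bbR$ we have $V(f)\le CR_n\,n^2\,\cE(f)$.
\end{Proposition}

\begin{Proposition}\label{resist}
For every $n$ we have $R_n\le C(n+1)^\rho$.
\end{Proposition}

\subsection{Proof of Proposition \ref{poinc}}
We decompose the variance according to the split and argue by induction. In a
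balanced word the barrier of Lemma \ref{hardy} can be avoided, because a
short first arch can be absorbed by the next one. To keep track of this, set
$$\delta(f)=\av f-\bbE f(\sU A\sD),\qquad V^+(f)=V(f)+8Z_n\delta(f)^2,$$
where $A$ is uniform in $\cD_{n-1}$, and $\delta=0$ if $n=0$. We prove that
\begin{equation}\label{ind}
V^+(f)\le T_n\,\cE(f),\qquad T_n=KR_nn^2,
\end{equation}
for a large constant $K$. For $n\le1$ the left side vanishes.

Let $n\ge2$, write $l=n-1-k$, and let $g(k)$ be the mean of $f$ given the
split $k$. Thus $\delta(f)=\av f-g(n-1)$. For $k<l$ define
$$\tilde g(k)=\bbE f(\sU A\sD\,\sU B\sD),\qquad
A\in\cD_k,\ B\in\cD_{l-1}\text{ uniform},$$
and for $k\ge l$ let $\tilde g(k)=g(k)$. Put
$$S_1=\sum_kZ_kZ_l\big(\tilde g(k)-g(n-1)\big)^2,\qquad
S_2=\sum_{k<l}Z_kZ_l\big(g(k)-\tilde g(k)\big)^2 .$$
The splits $k<l$ have probability at most $1/2$. Hence
$$Z_n\delta(f)^2\le\big(\sqrt{S_1}+\sqrt{S_2/2}\big)^2\le3S_1+\tfrac34S_2,
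\qquad \sum_kZ_kZ_l\big(g(k)-\av f\big)^2\le2S_1+2S_2 .$$
For $k<l$, $g(k)-\tilde g(k)$ is the average over $A$ of
$\delta(f(\sU A\sD\,\cdot\,))$. By Jensen's inequality and the tensorization
of the variance,
\begin{equation}\label{dec}
V^+(f)\le26S_1+\sum_k\Big[\sum_{B\in\cD_l}V\big(f(\sU\,\cdot\,\sD B)\big)
+\sum_{A\in\cD_k}V^+\big(f(\sU A\sD\,\cdot\,)\big)\Big].
\end{equation}

For $0\le k\le n-2$ let $\epsilon_k$ be the sum of $e_f(w)$ over the
$Z_kZ_{n-2-k}$ words $w\in\cD_{n-1}$ of split $k$, so that
$\sum_k\epsilon_k=\cE(f)$. Let $k_*=\min\{k,n-2-k\}+1$. Inserting a peak in
either of the two subwords of such a $w$ produces a subword of size at most
$n-k_*$. By the induction hypothesis and \eqref{edge}, the sum over $k$ in
\eqref{dec} is therefore at most $\sum_kT_{n-k_*}\epsilon_k$.

It remains to bound $S_1$. Lemma \ref{transfer} gives
\begin{align*}
Z_kZ_{n-2-k}\,\big(g(k+1)-g(k)\big)^2&\le CR_n\epsilon_k&&(k\le n-2),\\
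Z_kZ_{n-2-k}\,\big(\tilde g(k+1)-\tilde g(k)\big)^2&\le CR_n\epsilon_k
&&(k+1<l-1),\\
Z_{n-2}\,\big(\tilde g(0)-g(n-1)\big)^2&\le CR_n\epsilon_{n-2}.
\end{align*}
For the first line take $w=\sU A\sD B$. For the second take
$w=\sU A\sD\sU B\sD$; by \eqref{cat}, these words are at least a quarter of
those with split $k$. For the third take $w=A\sU B\sD$ with $A\in\cD_0$ and
$B\in\cD_{n-2}$. Now apply \eqref{Ha} with $m=n-1$, to $\tilde g$ from the
left end and to $g$ from the right end. Since $Z_n\le16Z_{n-2}$, we get
$26S_1\le C_0R_n\sum_kk_*^2\epsilon_k$ with $C_0$ universal. If $K\ge C_0$,
then
$$V^+(f)\le KR_n\sum_k\big[(n-k_*)^2+k_*^2\big]\epsilon_k\le T_n\,\cE(f),$$
which is \eqref{ind}. \qed

\subsection{Proof of Proposition \ref{resist}}
A current need not pass through the whole word. If the first arch grows by
absorbing peaks from the left, while the rest of the word shrinks by emitting
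peaks to the right, then the current between them is reduced. This is the
effect of $\kappa$ in Lemma \ref{rec}. The next lemma shows that the gain,
repeated on all scales, lowers the exponent. Let
$$Q(u,v)=\Big(\frac{u+v}2\Big)^2+\frac32\Big(\frac{u-v}2\Big)^2 .$$

\begin{Lemma}\label{contr}
There are $\chi,\varepsilon>0$ and $n_1$ with the following property. Let
$t_k$ be as in Lemma \ref{rec}, with
\begin{equation}\label{kappa}
\kappa=\frac{\chi\,(u+v)}{4\sqrt\pi\,n^{3/2}} .
\end{equation}
Then for all $n\ge n_1$ and $u,v\in\bbR$, with $l=n-1-k$,
$$\sum_k\nu_n(k)\big[k^\rho Q(u,t_k)+l^\rho Q(t_k,v)\big]
\le\big(n^\rho-\varepsilon n^{\rho-1/2}\big)Q(u,v).$$
\end{Lemma}

Assume this for the moment. Let $\theta_n=(n+1)^{-3.1}$. With $\kappa$ as in
\eqref{kappa}, define quadratic forms by $\Phi_0=0$ and
$$\Phi_n(u,v)=\frac{2\kappa^2}{\theta_n}
+\sum_k\nu_n(k)\big[u^2+t_k^2+\Phi_k(u,t_k)+\Phi_l(t_k,v)\big].$$
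Since $\nu_n(k)\ge cn^{-3/2}$, we have $t_k^2\le CQ(u,v)$. The terms on the
right which do not contain $\Phi$ are thus at most $C_1n^{0.1}Q(u,v)$. Choose
$M\ge C_1/\varepsilon$ so large that
\begin{equation}\label{Phi}
\Phi_n\le Mn^\rho Q
\end{equation}
for $n<n_1$. As $0.1<\rho-1/2$, Lemma \ref{contr} extends \eqref{Phi} to all
$n$ by induction.

Proposition \ref{poinc} and \eqref{crude} give
\begin{equation}\label{cubic}
\bV(f)\le C_2(k+1)^3\,\bE(f),\qquad f:\cD_{k+1}\to\bbR .
\end{equation}
The sequence $K_n=1+C_2\sum_{j<n}(j+1)^3(\theta_j-\theta_{j+1})$ is bounded.
By \eqref{cubic}, for $k<n$ we have
\begin{equation}\label{KK}
K_k\bE+\theta_k\bV\le K_n\bE+\theta_n\bV\qquad
\text{for functions on }\cD_{k+1}.
\end{equation}
We claim that, for all $f:\cD_{n+1}\to\bbR$ and all $u,v$,
\begin{equation}\label{claim}
2J_{u,v}(f)\le K_n\bE(f)+\theta_n\bV(f)+\Phi_n(u,v).
\end{equation}
This is trivial for $n=0$. For the inductive step start from \eqref{recJ}.
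Bound the terms with $f_k'$ and $f_k''$ by the induction hypothesis and
\eqref{KK}. Bound the other terms by $2u\alpha_k\le u^2+\alpha_k^2$, by
$2t_k\beta_k\le t_k^2+\beta_k^2$, and by
$$-2\kappa\,(g(n)-g(0))\le\frac{2\kappa^2}{\theta_n}
+\frac{\theta_n}2(g(n)-g(0))^2 .$$
Then \eqref{recE}, \eqref{recV} and $K_n\ge1$ give \eqref{claim}.

By \eqref{Phi}, \eqref{cubic} and \eqref{claim},
$2J_{u,v}(f)\le C\,\bE(f)+Mn^\rho Q(u,v)$. Optimizing over multiples of $f$,
and taking $(u,v)=(1,0)$ and $(0,1)$, proves the proposition. \qed

\subsubsection{Proof of Lemma \ref{contr}}
Fix $u,v$ and $\chi$; in this proof constants may depend on them. Write
$u=s+d$ and $v=s-d$. Suppose $k/n\to x\in(0,1)$, and put
$$y=1-x,\qquad \omega=(xy)^{3/2},\qquad a=x^2(1+2y),\qquad 1-a=y^2(1+2x).$$
By \eqref{cat} and \eqref{ak},
$$4\sqrt\pi\,n^{3/2}\nu_n(k)\to1/\omega,\qquad
t_k\to t:=s+d(1-2a)-2\chi s\,\omega .$$
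For $k\le l$ we have $\nu_n(k)\asymp(k+1)^{-3/2}$ and
$|t_k-u|\le C((k+1)/n)^{3/2}$. Therefore
$$\big|k^\rho Q(u,t_k)+l^\rho Q(t_k,v)-n^\rho Q(u,v)\big|\le C(k+1)^\rho .$$
The symmetric bound holds for $l\le k$. Since $\rho>1/2$, dominated
convergence gives
\begin{multline*}
4\sqrt\pi\,n^{1/2-\rho}\sum_k\nu_n(k)
\big[k^\rho Q(u,t_k)+l^\rho Q(t_k,v)-n^\rho Q(u,v)\big]\\
\longrightarrow\ I(s,d):=\int_0^1
\big[x^\rho Q(u,t)+y^\rho Q(t,v)-Q(u,v)\big]\frac{dx}\omega .
\end{multline*}
Both sides are quadratic forms in two variables. It is thus enough to find
$\chi>0$ for which $I$ is negative definite.

We have
\begin{align*}
Q(u,t)&=\big(s(1-\chi\omega)+d(1-a)\big)^2
+\tfrac32\big(da+\chi s\omega\big)^2,\\
Q(t,v)&=\big(s(1-\chi\omega)-da\big)^2
+\tfrac32\big(d(1-a)-\chi s\omega\big)^2 .
\end{align*}
The coefficient of $sd$ in the integrand is odd under $x\leftrightarrow y$.
Using this symmetry and $x+y=1$ we find
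\begin{equation}\label{Iform}
\tfrac12I(s,d)=s^2\Big(I_1-\frac{2\chi}{1+\rho}+\frac52\chi^2I_2\Big)
+d^2\Big(I_3-\frac32I_4\Big),
\end{equation}
where
\begin{align*}
I_1&=\int_0^1(x^\rho-x)\frac{dx}\omega
=2\sqrt\pi\,(1-\rho)\,\frac{\Gamma(\rho-\frac12)}{\Gamma(\rho)},\\
I_2&=\int_0^1x^\rho\omega\,dx
=\frac{3\sqrt\pi}4\,\frac{\Gamma(\rho+\frac52)}{\Gamma(\rho+5)},\\
I_3&=\int_0^1x^\rho(1-a)^2\frac{dx}\omega
=\frac{45\sqrt\pi}8\,(3\rho^2+7\rho+1)\,
\frac{\Gamma(\rho-\frac12)}{\Gamma(\rho+5)},\\
I_4&=\int_0^1(x-x^\rho a^2)\frac{dx}\omega
=2\sqrt\pi\,(\rho^2+5\rho+3)\,\frac{\Gamma(\rho+\frac72)}{\Gamma(\rho+5)} .
\end{align*}
These are sums of Beta integrals. For $I_1$ and $I_4$, replace the factor
$y^{-3/2}$ by $y^{\zeta-1}$. The integrals are then analytic for
$\operatorname{Re}\zeta>-1$, and they can be computed term by term for
$\zeta>0$. At $\zeta=-1/2$ the term coming from $x$ is the Beta function at
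$(\frac12,-\frac12)$, which vanishes.

For $\rho=0.73$,
$$\frac{I_3}{I_4}=\frac{45(3\rho^2+7\rho+1)}
{(\rho^2+5\rho+3)(2\rho-1)(2\rho+1)(2\rho+3)(2\rho+5)}<1.482 ,$$
so the coefficient of $d^2$ in \eqref{Iform} is negative. Take
$\chi=2/(5(1+\rho)I_2)$. The coefficient of $s^2$ is then negative if and
only if $(1+\rho)^2I_1I_2<2/5$. Now
$$(1+\rho)^2I_1I_2=
\frac{3\pi\rho(1-\rho^2)(\rho+\frac12)(\rho+\frac32)}
{2(\rho-\frac12)(\rho+2)(\rho+3)(\rho+4)}\cdot
\frac{\Gamma(\rho+\frac12)^2}{\Gamma(\rho+1)^2}.$$
The first factor is smaller than $0.398$. The second is smaller than $1$,
because $\Gamma(1.23)=0.9107\ldots$ and $\Gamma(1.73)=0.9146\ldots$ \qed

\section{Proof of Theorem \ref{thL}: the other Fredkin sectors}\label{unbal}

For $r=p+q\ge1$ let $\tau_N=N^{2+\rho}$ if $p,q\ge1$, and
$\tau_N=N^{2+\rho}\max\{1,\sqrt N/r\}$ otherwise. The following proposition
completes the proof for the Fredkin chain.

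\begin{Proposition}\label{dirich}
For every $N$, even or odd, every $r\ge1$ and every
$f:\Omega^{p,q}_N\to\bbR$,
$$\sum_wf(w)^2\le C\tau_N\,\cE(f)+C\,\cB(f).$$
\end{Proposition}

The plan is to empty the first slot into one of the next $\sqrt N$ slots.
Averaging over the choice of this slot reduces the cost of the barrier.

\subsection{Reduction to the sizes of the slots}
Reversing the word and exchanging $\sU$ with $\sD$ is a symmetry, so we may
assume $p\ge1$. Let $\bk=(k_0,\dots,k_r)$ be the sizes of the slots in
\eqref{slots}, with sum $n=(N-r)/2$. Let $\mu(\bk)=\prod_iZ_{k_i}$ be the
number of words with sizes $\bk$, and $G(\bk)$ the mean of $f$ over them. By
Propositions \ref{poinc} and \ref{resist} and tensorization,
\begin{equation}\label{toG}
\sum_wf(w)^2\le CN^{2+\rho}\cE(f)+\sum_\bk\mu G^2 .
\end{equation}
A vector $\bk$ with sum $n-1$ is called a {\em link}. For a link let
$\epsilon(\bk)$ be the sum of $e_f(w)$ over the words of $\Omega^{p,q}_{N-2}$
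with sizes $\bk$. These numbers add up to $\cE(f)$. Put
$$r'=\min\{r,\lceil\sqrt N\rceil\},\qquad
Y(\bk)=\sum_{i=0}^{r'}(k_i+1)^\rho .$$
Note that $k_i+1\le N$ and $\sum_i(k_i+1)^2\le(N+1)^2$.

For distinct $i,j\le r'$, an {\em $(i,j)$--line} is a maximal set of vectors
with sum $n$ which agree outside $\{i,j\}$. Its links are those which agree
with it outside $\{i,j\}$. Its {\em end} $\bk^0$ is the vector with $k_i=0$.
Along a line, $\mu$ is proportional to $Z_{k_i}Z_{k_j}$. By Lemma
\ref{transfer} and Proposition \ref{resist}, the squared increment of $G$
across a link is at most $CY\epsilon/\mu$, evaluated at that link. Lemma
\ref{hardy} therefore gives, on every line,
\begin{gather}
\sum_{\bk:\,k_i\le k_j}\mu\,\big(G-G(\bk^0)\big)^2
\le C\sum_{\text{links}:\,k_i\le k_j}(k_i+1)^2\,Y\epsilon,\label{La}\\
\sum_{\bk}\mu\,\big(G-G(\bk^0)\big)^2
\le C\sqrt N\sum_{\text{links}}(k_j+1)^2\,Y\epsilon .\label{Lb}
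\end{gather}
The total weight of the line is at most $4\mu(\bk^0)$. The values of $Y$ on a
line and on its links differ by at most $2N^\rho$.

Call a vector with sum $n$ {\em bad} if $Y>\Lambda N^\rho$, and {\em good}
otherwise.

\begin{Lemma}\label{bad}
If $\Lambda$ is a large enough constant, then
$$\sum_{\rm bad}\mu G^2\le\frac12\sum_\bk\mu G^2+CN^{2+\rho}\cE(f).$$
\end{Lemma}

Let us finish the proof of the proposition. By Jensen's inequality and
$p\ge1$, we have $\sum_{k_0=0}\mu G^2\le\cB(f)$. Fix $1\le j\le r'$ and apply
\eqref{Lb} to the $(0,j)$--lines which contain a good vector. On their links
$Y\le CN^\rho$, and so
$$\sum_{\rm good}\mu G^2\le8\cB(f)
+CN^{\rho+1/2}\sum_{\text{all links}}(k_j+1)^2\epsilon .$$
Averaging over $j$ we obtain
\begin{equation}\label{good}
\sum_{\rm good}\mu G^2\le8\cB(f)+CN^{2+\rho}\,\frac{\sqrt N}{r'}\,\cE(f).
\end{equation}
If $q\ge1$ and $r'=r$, we use the $(0,r)$--lines instead. Both of their
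extremities are now charged by $\cB$. We can therefore apply \eqref{La} to
each half, and we get \eqref{good} without the factor $\sqrt N/r'$. If
$r'<r$, this factor is at most $1$.

In all cases $\sum_{\rm good}\mu G^2\le8\cB(f)+C\tau_N\cE(f)$. Together with
Lemma \ref{bad} and \eqref{toG}, this proves Proposition \ref{dirich}. \qed

\subsection{Proof of Lemma \ref{bad}}
Let $\Lambda\ge4$. The constants in this proof do not depend on $\Lambda$.
For a bad vector,
$\sum_{i\ne j}(k_i+1)^\rho(k_j+1)^\rho\ge Y(Y-N^\rho)\ge Y^2/2$, where the
indices run up to $r'$. Hence
$$\sum_{\rm bad}\mu G^2\le4\sum_{i\ne j}\ \sum_{{\rm bad}:\,k_i\le k_j}
\frac{(k_i+1)^\rho(k_j+1)^\rho}{Y^2}\,\mu G^2 .$$
Consider an $(i,j)$--line containing a bad vector, and let $m=k_i+k_j$ on it.
On the line and its links, $Y$ is at least $\Lambda N^\rho/2$ and varies by a
factor of at most $2$. For $k_i\le k_j$ we have
$\mu(\bk)\le C(k_i+1)^{-3/2}\mu(\bk^0)$. Write
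$G^2\le2G(\bk^0)^2+2(G-G(\bk^0))^2$ and use \eqref{La}. The contribution of
the line is then at most
\begin{equation}\label{contrib}
C\,\frac{(m+1)^{2\rho-1/2}}{\Lambda N^\rho\,Y(\bk^0)}\,\mu(\bk^0)G(\bk^0)^2
+C\sum_{\text{links}}\frac{(k_j+1)^{2\rho}(k_i+1)^2}{Y}\,\epsilon .
\end{equation}
For each $(i,j)$, a given vector is the end of at most one line, and then
$m=k_j$. Likewise a given link belongs to one line. Moreover
\begin{gather*}
\sum_{i\ne j}(k_j+1)^{2\rho-1/2}\le r'N^{\rho-1/2}Y\le2N^\rho Y,\\
\sum_{i\ne j}(k_j+1)^{2\rho}(k_i+1)^2\le(N+1)^2N^\rho Y .
\end{gather*}
The sum of \eqref{contrib} over all lines is thus at most
$(C/\Lambda)\sum\mu G^2+CN^{2+\rho}\cE(f)$. \qed

\section{Proof of Theorem \ref{thL}: the Motzkin chain}\label{motz}

Fix a sector of the Motzkin chain and a function $f$ on it. We identify a
word with a pair $(v,S)$, where $S\subset\{1,\dots,N\}$ is the set of
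positions of the letters $\sU,\sD$, and $v$ is the word they spell. If
$L=|S|$, then $v$ ranges over the Fredkin sector $\Omega_L^{p,q}$. Let $F(v)$
be the mean of $f(v,S)$ over $S$.

The forms of the Fredkin chain of length $L$ are denoted by $\cE^{\rm F}_L$
and $\cB^{\rm F}_L$. Let $\cE_L(f)$ be the part of $\cE(f)$ due to moves
between words with $|S|\in\{L-2,L\}$, so that $\sum_L\cE_L(f)\le2\cE(f)$.

\subsection{Comparison with the Fredkin chain}
For fixed $v$, the first two moves in \eqref{movesM} make $S$ evolve as a
simple exclusion process. With unit rates its gap is
$2(1-\cos(\pi/N))\ge N^{-2}$, see \cite{Wilson}. Hence
\begin{equation}\label{sep}
\sum_{(v,S):\,|S|=L}\big(f(v,S)-F(v)\big)^2\le N^2\,\cE_L(f).
\end{equation}

\begin{Lemma}\label{comp}
For $N\ge5$,
\begin{equation}\label{drift}
\sum_{|S|<N/10}f^2\le\cE(f)+2\sum_{|S|\ge N/10}f^2 .
\end{equation}
For $L\ge N/10$,
\begin{equation}\label{eff}
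\binom NL\cE^{\rm F}_L(F)\le C\,\cE_L(f).
\end{equation}
\end{Lemma}

\begin{proof}
If $w'$ is obtained from $w$ by a move $\sO\sO\to\sP$, then
$(f(w)-f(w'))^2\ge\frac12f(w)^2-f(w')^2$. Thus
$\cE(f)\ge\sum_w(\frac12n_{\sO\sO}-n_\sP)f^2$, where $n_{\sO\sO}$ and $n_\sP$
count the occurrences of the two factors. We have $n_{\sO\sO}\ge N-1-2|S|$
and $n_\sP\le|S|/2$. The coefficient of $f^2$ is therefore at least $N/4$ if
$|S|<N/10$, and it is always at least $-N/2$. This gives \eqref{drift}.

Consider a Fredkin move $v\leftrightarrow v'$ which turns $\sP\sigma$ into
$\sigma\sP$. Given $S$, let $x_1<x_2<x_3$ be the positions of these three
letters, and put $\ell=x_3-x_1$. We join $(v,S)$ to $(v',S)$ in five stages:
slide the $\sD$ of the peak to $x_1+1$; erase the peak; slide $\sigma$ to
$x_1$; create a peak at $x_2,x_2+1$; slide its $\sD$ to $x_3$. This takes
$2\ell$ moves, all of them inside $[x_1,x_3]$ and counted in $\cE_L$. By
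Cauchy--Schwarz, with expectations over the uniform set $S$,
$$\big(F(v)-F(v')\big)^2\le\bbE[2\ell^5]\;
\bbE\Big[\ell^{-4}\sum_{\rm path}(\Delta f)^2\Big].$$
The number of flat steps between two consecutive letters of $v$ is at least
$t$ with probability at most $(1-L/N)^t$. Hence $\bbE\ell^5\le C$.

A Motzkin move on the path, together with $x_1,x_2,x_3$ and $\sigma$,
determines $S$ and the Fredkin move. For a given $\ell$, each Motzkin move is
thus used at most $C\ell^2$ times. Summing over $\ell$ proves \eqref{eff}.
\end{proof}

\subsection{The sectors with $r\ge1$}
Let $L\ge N/10$. At least a tenth of the sets $S$ of size $L$ contain $1$,
and at least a tenth contain $N$. Using $F^2\le2f^2+2(f-F)^2$ on these sets,
and then \eqref{sep}, we get
$$\sum_{L\ge N/10}\binom NL\cB^{\rm F}_L(F)\le C\,\cB(f)+CN^2\cE(f).$$
Apply Proposition \ref{dirich} to $F$ for each such $L$, noting that
$\tau_L\le\tau_N$. With \eqref{sep} and Lemma \ref{comp} this gives
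$\sum f^2\le C\tau_N\cE(f)+C\,\cB(f)$, which is the required bound on
$\lambda^{p,q}$.

\subsection{The balanced sector}
Let $M_n=\binom N{2n}Z_n$ be the number of balanced words with $|S|=2n$, and
let $\varphi_n$ be the mean of $f$ over them. By \eqref{sep}, \eqref{eff} and
Section \ref{bal},
\begin{equation}\label{within}
\sum_{n\ge N/20}\ \sum_{|S|=2n}(f-\varphi_n)^2\le CN^{2+\rho}\cE(f).
\end{equation}
It remains to compare different values of $n$.

\begin{Lemma}\label{levels}
For $N/10\le2n\le N-2$,
$$M_{n+1}(\varphi_{n+1}-\varphi_n)^2\le CN\,\cE_{2n+2}(f).$$
\end{Lemma}

We first conclude. The ratio
$$\frac{M_{n+1}}{M_n}=\frac{(N-2n)(N-2n-1)}{(n+1)(n+2)}$$
is multiplied by at most $1-1/N$ when $n$ increases by one. Let $n_0\sim N/3$
maximize $M_n$. It follows that $M_j-M_{j+1}\ge c(j-n_0)M_j/N$ for
$j\ge n_0$, and $M_j-M_{j-1}\ge c(n_0-j)M_j/N$ for $j\le n_0$. Summing these
inequalities,
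$$\sum_{j>n}(j-n_0)M_j\le CNM_{n+1}\quad(n\ge n_0),\qquad
\sum_{j\le n}(n_0-j)M_j\le CNM_{n+1}\quad(n<n_0).$$
Now $(\varphi_j-\varphi_{n_0})^2$ is at most $|j-n_0|$ times the sum of the
squared increments between $j$ and $n_0$. By Lemma \ref{levels},
$$\sum_{j\ge N/20}M_j(\varphi_j-\varphi_{n_0})^2\le CN^2\cE(f).$$
Combine this with \eqref{within}, and apply \eqref{drift} to
$f-\varphi_{n_0}$. We obtain $V(f)\le CN^{2+\rho}\cE(f)$, which completes the
proof of Theorem \ref{thL}. \qed

\subsubsection{Proof of Lemma \ref{levels}}
We begin with an estimate for the exclusion process. Let $h$ be a function of
a uniform set $S$ of size $L$, and let $\eta_x=1_{\{x\in S\}}$. Let
$\cE^{\rm ex}(h)$ be the sum of the squared increments of $h$ over all
exclusion moves. We have
$$\eta_1-\frac LN=\sum_{x<N}\Big(1-\frac xN\Big)(\eta_x-\eta_{x+1}).$$
Also, $\bbE[h(\eta_x-\eta_{x+1})]$ is the mean of $\eta_x(1-\eta_{x+1})$
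times minus the increment of $h$ under the jump from $x$ to $x+1$. Since
$\bbE[\eta_x(1-\eta_{x+1})]\le2\var\eta_1$, Cauchy--Schwarz gives
$$\cov(h,\eta_1)^2\le2N\var(\eta_1)\binom NL^{-1}\cE^{\rm ex}(h).$$
In other words $\binom NL\var\bbE[h\,|\,\eta_1]\le2N\cE^{\rm ex}(h)$.
Repeating the argument on $\{2,\dots,N\}$, conditionally on $\eta_1$, we get
\begin{equation}\label{twosite}
\binom NL\var\bbE[h\,|\,\eta_1,\eta_2]\le4N\,\cE^{\rm ex}(h).
\end{equation}

Let $\cS$ be the family of subsets of $\{3,\dots,N\}$ of size $2n$. Since
$2n\ge N/10$, we have $M_{n+1}\le CZ_n|\cS|$. For $v\in\cD_n$ and $S\in\cS$,
the words $(v,S)$ and $(\sP v,S\cup\{1,2\})$ differ by one move. The averages
of $f$ over these two families of words are compared with $F(v)$ and
$F(\sP v)$ by \eqref{twosite}, applied to $f(v,\cdot)$ and $f(\sP v,\cdot)$.
This gives
$$|\cS|\sum_{v\in\cD_n}\big(F(\sP v)-F(v)\big)^2\le CN\,\cE_{2n+2}(f).$$
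Regard $F$ as a function on $\cD_{n+1}$, so that $\av F=\varphi_{n+1}$. The
last bound and Jensen's inequality give
$$M_{n+1}\big(\av F_--\varphi_n\big)^2\le CN\,\cE_{2n+2}(f).$$
By \eqref{Rdef}, \eqref{crude} and \eqref{eff}, the same bound holds for
$M_{n+1}(\av F_--\varphi_{n+1})^2$. The lemma follows. \qed

\end{document}
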